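# Superconducting Long-Range Order in a Repulsive Lattice of Berry Phase Molecules

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that constrained hopping between Berry phase molecules can produce superconducting long-range order without any attractive term. We study the half-filled electron–pseudospin model of Manini, Tosatti and Doniach, with an $N$-fold degenerate singly occupied state, on $\pi$-flux lattices of dimension at least three and large coordination number $z$. For large $N$, order persists at positive temperature up to a Hubbard repulsion of asymptotically $\sqrt N$ times the bandwidth. The critical repulsion, the energy and the order parameter are found exactly in the limit $N,z\to\infty$. For the original degeneracy $N=2$ we prove order at zero and repulsive $U$ on a decorated lattice. The proofs combine an infrared bound derived from single-electron hopping with matching energy bounds.

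## I. Introduction

Electrons can pair without attracting one another if the rules governing their motion favour pairs. Molecular crystals with a dynamical Jahn–Teller effect offer an example. A Berry phase leaves a molecule orbitally degenerate when its electron number is odd, and nondegenerate when it is even [1]. Manini, Tosatti and Doniach [2] reduced this situation to the electron–pseudospin (EP) hamiltonian

$$H_{EP}=-t\sum_{\langle xy\rangle,\sigma}(c^\dagger_{x\sigma}c_{y\sigma}+{\rm h.c.})(S^+_xS^-_y+{\rm h.c.})+U\sum_x n_{x\uparrow}n_{x\downarrow},\tag{1}$$

where $S^z=\pm1$ on singly occupied sites and $S^z=0$ otherwise. We give $S^\pm$ unit matrix elements, so that $t$ is the hopping amplitude of an isolated electron. From half-filled rings of up to eight sites and a mean-field calculation, they concluded that pairing survives a repulsion of order $t$.

Santoro *et al.* [3] solved the two-electron problem and suggested that such models superconduct in three dimensions. A later study of the chain [4] found dominant pairing at low density for $U$ up to the bandwidth, but a critical $U$ close to zero at half filling. It also found no two-electron bound state for $U\ge0$ in three or more dimensions. A related two-band chain was treated by bosonization [5].

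To our knowledge, off-diagonal long-range order [6] has not been established for (1). The closest rigorous results need an explicit pairing force: a nearest-neighbour pair interaction in Koma's $\pi$-flux model [7], or a strong on-site attraction in the Hubbard model [8].

In this paper we prove long-range order for $U\ge0$. On a uniform lattice of bandwidth $W$, with orbital degeneracy $N$, the critical repulsion is asymptotically

$$U_c=\sqrt N\,W .$$

This holds when $N$ and the coordination number are both large, with no relation between them. For $N=2$, which is the model (1) itself, we prove order on a decorated lattice. Both results require flux $\pi$ per plaquette, and neither applies to the chain.

Section II defines the model and states the two theorems. Section III proves pair binding in a three-molecule cluster. Section IV shows that nearest-neighbour order implies long-range order. Sections V and VI prove the theorems for the uniform and the decorated lattice. We end by discussing the mechanism and the remaining problems.

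## II. The Model

### A. On-site states

Put $M=2N$. A molecule has two even states, $|0\rangle$ and $|2\rangle$, and $M$ singly occupied states $|j\rangle$. The label $j=(\sigma,a)$ combines the spin $\sigma_j=\pm1$ with an orbital index $a=1,\dots,N$. With $\bar j=(-\sigma,a)$, an electron is added by

$$d_j^\dagger=|j\rangle\langle0|+\sigma_j|2\rangle\langle\bar j| .\tag{2}$$

Parity-changing operators on different molecules anticommute. For $N=1$, (2) is the ordinary electron operator. For $N=2$ it equals $c^\dagger_\sigma R_a$, with $R_1=(S^++S^-)/\sqrt2$ and $R_2=(S^+-S^-)/i\sqrt2$, and the hopping below is that of (1).

Let $P$ project on the even states and let $Q=1-P$. Let $\boldsymbol\eta$ be the spin-$\frac12$ operator on the even states, with $\eta^+=|2\rangle\langle0|$. Then

$$\sum_jd_j^\dagger d_j=M|2\rangle\langle2|+Q,\qquad \sum_jd_jd_j^\dagger=M|0\rangle\langle0|+Q.\tag{3}$$

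We write $\psi_\mu$ for the $2M$ operators $d_j,d_j^\dagger$. They satisfy $\{\psi_\mu,\psi_\mu^\dagger\}\le1$.

### B. Hopping between molecules

Let $\Lambda$ be a $d$-dimensional torus, $d\ge3$, with coordination number $z=2d$ and sublattices $\Lambda_A,\Lambda_B$. Three of its sides have length $L$, a multiple of four, and each other side has length $L$ or $4$. As $L\to\infty$ this includes $\mathbb Z^d$, and also three-dimensional crystals with $4^{d-3}$ molecules per cell. The hamiltonian is

$$H=-t\sum_{\langle xy\rangle}\zeta_{xy}\sum_j(d^\dagger_{xj}d_{yj}+{\rm h.c.})+\frac U2\sum_xP_x .\tag{4}$$

The last term is the Hubbard interaction at the half-filling chemical potential.

The signs are $\zeta_{x,x+e_i}=(-1)^{x_1+\dots+x_{i-1}}$, with antiperiodic boundary conditions. Their product is $-1$ around each plaquette and each straight winding line, as in Lieb's flux phase [9]. Hopping matrices in different directions anticommute, so $\|\zeta\|^2\le2z$. On $\mathbb Z^d$ the bandwidth is $W=4t\sqrt d$.

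The *decorated lattice* is obtained by attaching to each $x\in\Lambda$ a chain $x$–$x'$–$x''$ containing two more identical molecules, with hopping $t_0$ on its two bonds.

### C. The working hamiltonian and the results

Multiplying $d_{xj}$ by a phase on $\Lambda_B$ brings the kinetic energy to the form

$$H_{kin}=it\sum_{\langle xy\rangle}K_{xy}\sum_\mu\psi_{x\mu}\psi^\dagger_{y\mu},\qquad K_{xy}=-K_{yx}=\zeta_{xy}\quad(x\in\Lambda_A).\tag{5}$$

The products of $K$ around plaquettes and winding lines are again $-1$.

For $\alpha\in\{0,2\}$ put $c_{\alpha j}=|\alpha\rangle\langle j|$ and $\Gamma_{x\alpha j}=\sum_yK_{xy}c_{y\alpha j}$. Let $\epsilon_{\alpha\beta}$ be antisymmetric, with $\epsilon_{02}=1$. Inserting (2) gives

$$H_{kin}=it\sum_{x,\alpha,j}c^\dagger_{x\alpha j}\Gamma_{x\alpha j}+\frac t2\sum_x(B_x+B_x^\dagger),\qquad B_x=i\sum_{j,\alpha,\beta}\sigma_j\epsilon_{\alpha\beta}\,c^\dagger_{x\alpha j}\Gamma^\dagger_{x\beta\bar j}.\tag{6}$$

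The first term moves an unpaired electron. The second converts two even molecules into a singlet of two odd ones, and back.

Equation (6) is invariant under global rotations of $\boldsymbol\eta$, as in the Hubbard model [10], and under symplectic transformations of the labels $j$. From $\|K\|^2\le2z$ we have, for any operators $X_x,Y_x$,

$$\Big|\sum_{x,y}K_{xy}\langle X_x^\dagger Y_y\rangle\Big|^2\le2z\sum_x\langle X_x^\dagger X_x\rangle\sum_y\langle Y_y^\dagger Y_y\rangle,\qquad \sum_x\Gamma^\dagger_{x\alpha j}\Gamma_{x\alpha j}\le2z\sum_xc^\dagger_{x\alpha j}c_{x\alpha j}.\tag{7}$$

Put $\mathbf m_x=(-1)^x\boldsymbol\eta_x$. Let $\hat{\mathbf m}$ and $\hat\rho$ be the averages of $\mathbf m_x$ and $P_x$ over $\Lambda$. In the gauge (5) the physical pair operator $c_{x\downarrow}c_{x\uparrow}$ is $m_x^-$. By the $\eta$ symmetry, the superconducting order parameter is

$$\mathcal S=\frac1{|\Lambda|^2}\sum_{x,y\in\Lambda}\langle c^\dagger_{x\uparrow}c^\dagger_{x\downarrow}c_{y\downarrow}c_{y\uparrow}\rangle=\frac23\langle\hat{\mathbf m}^2\rangle .\tag{8}$$

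Here $\langle\cdot\rangle$ is the Gibbs state at temperature $T$, or its limit as $T\to0$. Long-range order means $\liminf_{L\to\infty}\mathcal S>0$.

Define $E=t\sqrt{Mz}$, $U_c=2E=\sqrt N\,W$ and $u=U/U_c$, and put

$$s=\min\Big\{1,\frac{u+\sqrt{u^2+3}}3\Big\},\qquad\rho_u=1-s^2,\qquad e_u=-\frac{\rho_u^2}{2s}.\tag{9}$$

Thus $\rho_u>0$ exactly when $U<U_c$.

**Theorem 1 (uniform lattice).** *For each real $u$ there is a constant $C$ such that, for all $N\ge2$, $d\ge3$ and $T\ge0$,*

$$\limsup_{L\to\infty}\Big|\frac{\langle H\rangle}{E|\Lambda|}-e_u\Big|\le C\omega,\qquad\limsup_{L\to\infty}\Big|\mathcal S-\frac{\rho_u^2}6\Big|\le C\sqrt\omega,\tag{10}$$

*where $\omega=z^{-1/12}+N^{-1/2}+(T/U_c)\ln N$.*

For each $u<1$ there is therefore long-range order whenever $N\ge N_0(u)$, $z\ge z_0(u)$ and $T\le c(u)\,U_c/\ln N$. At $U=0$ the limiting order parameter is $2/27$.

**Theorem 2 (decorated lattice).** *Let $N\ge2$ and $0\le U\le t_0/4$. There are constants $\lambda>0$ and $C$, depending only on $N$ and $U/t_0$, such that for $0<g=E/t_0\le1$ and $T\le g^3t_0$,*

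$$\liminf_{L\to\infty}\mathcal S\ge\frac{\lambda^2}6-C\big(g^{1/2}+z^{-1/6}g^{-1/2}\big).\tag{11}$$

*For $N=2$ and $U=0$, $\lambda=15/28$.*

The right side is positive for small $g$ and large $z$.

Below, $C$ denotes constants with the dependence allowed in the theorem being proved. The symbol $o(1)$ refers to $L\to\infty$ with all other parameters fixed.

## III. Pair binding in a three-molecule cluster

We begin with one chain $x$–$x'$–$x''$, in units $t_0=1$.

**Lemma 1.** *For $N\ge2$ and $0\le U\le\frac14$, the ground level of the trimer is a single $\eta$ doublet, with two or four electrons. Its gap is at least*

$$\sqrt{3M+2}-\sqrt{2M+4}-U>\tfrac1{40}.\tag{12}$$

*If $\Pi$ projects on this doublet and $\mathbf I$ is its total $\eta$ spin, then $\Pi\boldsymbol\eta_x\Pi=\lambda\mathbf I$ with $\lambda>0$.*

*Proof.* Every $\eta$ multiplet has a member with two or three electrons. We first take $U=0$.

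*Two electrons.* If the labels are orthogonal to the singlet $M^{-1/2}\sum_j\sigma_j|j\bar j\rangle$, double occupancy cannot occur. A single hole then hops, with energies $0,\pm\sqrt2$.

The singlet sector has six states, four of them even under inversion. Among these four, the singlet on adjacent molecules couples to the other three:

- to a doubly occupied end, with amplitude $\sqrt M$;
- to a doubly occupied middle, with amplitude $\sqrt{2M}$;
- to the singlet on the two ends, with amplitude $\sqrt2$.

The two inversion-odd states are coupled with amplitude $\sqrt M$. Hence the lowest energy is $-\sqrt{3M+2}$, and the next is $-\sqrt M$.

*Three electrons.* Each hop changes the parity of the middle molecule. The spectral radius is therefore the norm of the hopping on states with an even middle. Such states have one odd end, in either of two positions.

The hopping has two parts, with orthogonal ranges. Moving the odd label to the middle is an isometry for each position, so this part has squared norm at most $2$. Creating a singlet on the two even molecules has squared norm $2M$ for each position, and the cosine of the angle between the two ranges is $1/M$. This part has squared norm at most $2M+2$. All energies are thus at least $-\sqrt{2M+4}$.

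*Repulsion.* The interaction is nonnegative, and its expectation in the $U=0$ ground state is less than $U$. The min–max principle gives the gap (12). Its numerical bound follows from $M\ge4$ and $\sqrt{14}-\sqrt{12}>0.277$. The ground multiplet has $\eta=\frac12$, because states with $\eta=\frac32$ have no kinetic energy.

In the two-electron ground state, inversion symmetry gives $\lambda=1-\langle n_x\rangle=\langle n_{x'}\rangle/2$. This is positive, since otherwise the kinetic energy would vanish. For $M=4$ and $U=0$, the amplitudes above give $\langle n_{x'}\rangle=\frac12+\frac8{14}$, so $\lambda=15/28$. ∎

For $N=1$ the two square roots in (12) coincide. The binding is thus due to the orbital degeneracy.

## IV. The infinite lattice: from short-range to long-range order

Let $\gamma_k=d^{-1}\sum_i\cos k_i$ and $\hat O_k=|\Lambda|^{-1}\sum_xe^{ikx}O_x$. The average of $O_xO_y$ over bonds equals

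$$\hat O_0^2+\sum_{k\ne0}\gamma_k\hat O_k^\dagger\hat O_k .\tag{13}$$

The next lemma shows that the second term is small, at any coupling. Put $E'=E+|U|$, adding $\sqrt M\,t_0$ on the decorated lattice.

**Lemma 2.** *Let $N\ge2$ and $T\le E$, and let $O_x$ be $P_x$ or a Cartesian component of $\mathbf m_x$. With an absolute constant $C$,*

$$\sum_{k\neq0}|\gamma_k|\,\langle\hat O_k^\dagger\hat O_k\rangle\le Cz^{-1/6}(E'/E)^{1/2}+o(1).\tag{14}$$

The proof uses Lieb's fermionic reflection positivity [9] and follows the pattern of Gaussian domination [11]. Infrared bounds for fermion bilinears appear in lattice gauge theory [12], and Biskup and Chayes [13] used infrared bounds to justify mean-field theory in high dimension. Since $H$ has no term coupling $O_x$ to $O_y$, we work with products of two electron operators at different imaginary times.

We may assume $T>0$, since the estimates are uniform in $T$. We may also assume $z\ge18$, since the left side of (14) never exceeds one.

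### A. Reflection positivity

The antiunitary map $|0\rangle\mapsto|2\rangle$, $|2\rangle\mapsto-|0\rangle$, $|j\rangle\mapsto\sigma_j|\bar j\rangle$ sends $\psi_\mu$ to $\psi_\mu^\dagger$ and $\boldsymbol\eta$ to $-\boldsymbol\eta$. Combine it with a reflection $x\mapsto\theta x$ in a pair of planes bisecting bonds. This gives an antilinear automorphism $\theta$, with $\theta\psi_{x\mu}=\psi^\dagger_{\theta x,\mu}$.

Two matrices $K$ with the same products around plaquettes and winding lines differ by sign changes $d_x\to-d_x$. These do not affect quantities that are even at every site. We may therefore keep $K$ on the left half, set $K_{\theta x,\theta y}=-K_{xy}$, and set $K_{x,\theta x}=1$ for each left endpoint $x$ of a cut bond. Every reflection-symmetric loop across the planes then has product $-1$, as required. Signs on decorating bonds can be chosen freely.

In this gauge

$$H=H_L+\theta H_L+it\sum_{x,\mu}\psi_{x\mu}\,\theta\psi_{x\mu},$$

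where $x$ runs over left endpoints of cut bonds.

Expectations of polynomials in the imaginary-time operators $\psi_{x\mu}(\tau)$, $0<\tau<1/T$, are understood with fermionic time ordering $\mathcal T$. Let $\nu=(x,\mu,\tau)$, with $x$ such an endpoint. For an even polynomial $X$ on the left half define

$$F[X]_n(\nu_1,\dots,\nu_n)=\mathcal Z^{-1/2}t^{n/2}\,{\rm tr}\big\{e^{-H_L/T}\,\mathcal T[X\psi(\nu_1)\cdots\psi(\nu_n)]\big\}.$$

Here the time evolution uses $H_L$, the trace is normalized, and $\mathcal Z={\rm tr}\,e^{-H/T}$.

These functions are antisymmetric and vanish for odd $n$. By Hölder's inequality they grow at most exponentially in $n$. They thus define a vector $F[X]$ in a fermionic Fock space with squared norm $\sum_n\frac1{n!}\int|F_n|^2$.

Now expand $e^{-H/T}$ in the cut bonds. Separating left from right operators at order $n$ produces the factor $(-i)^n(-1)^{n(n-1)/2}$, which equals one for even $n$. The trace factorizes, and $\theta$ conjugates it. Hence

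$$\langle X\,\theta Y\rangle=(F[Y],F[X]).\tag{15}$$

### B. The infrared bound

For $0<\delta\le1/(2T)$ define

$$\Phi_x=\frac1{M\delta^2}\sum_\mu\chi_\mu(x)\int_\delta^{2\delta}\!d\tau\int_0^\delta\!d\tau'\,\psi^\dagger_{x\mu}(\tau)\psi_{x\mu}(\tau').$$

We use two choices of signs. The first is $\chi_\mu=1$. The second is $\chi_\mu=(-1)^x$ for $\psi_\mu=d_j$ and $\chi_\mu=-(-1)^x$ for $\psi_\mu=d_j^\dagger$. In both cases $\theta\Phi_x=\Phi_{\theta x}$. By (3), the corresponding equal-time operators are

$$O_x=\tfrac2M+\big(1-\tfrac2M\big)P_x\qquad\text{and}\qquad O_x=2m^z_x.$$

By the $\eta$ symmetry, it suffices to prove (14) for these two.

For a real field $h_{xy}=-h_{yx}$ on the bonds of $\Lambda$, put

$$\mathcal Q(h)={\rm Re}\Big\langle\Big[\sum_{\langle xy\rangle}h_{xy}(\Phi_x-\Phi_y)\Big]^2\Big\rangle-\kappa\sum_{\langle xy\rangle}h_{xy}^2,\qquad\kappa=\frac2{M\delta^2t^2}.$$

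We claim that $\mathcal Q(h)\le0$.

Fix a reflection. Write the sum in square brackets as $X+\theta Y+Z-\theta Z$, where $X$, $\theta Y$ and $Z-\theta Z$ come from the left, right and cut bonds. Let $h^+$ and $h^-$ be the reflection-symmetric fields that vanish on the cut and agree with $h$ on the left and on the right, respectively.

In Fock space, annihilating a normalized mode that is constant on a time interval of length $\delta$ inserts $\sqrt{t/\delta}\int\psi\,d\tau$. There is therefore an operator $A$ with $AF[X']=F[ZX']$ for all even $X'$.

This operator is a sum of terms $aa'$, one for each cut bond and each $\mu$, with coefficients $\pm h_{xy}/(M\delta t)$. All the annihilated modes are mutually orthogonal. Since $[aa',(aa')^\dagger]=1-a^\dagger a-a'^\dagger a'$, we have

$$[A,A^\dagger]\le\kappa\sum_{\rm cut}h_{xy}^2 .$$

Put $D=X-Y$ and $F=F[1]$, a unit vector. Expanding the squares and using (15),

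$$\begin{aligned}\mathcal Q(h)-\tfrac12\mathcal Q(h^+)-\tfrac12\mathcal Q(h^-)&=-\langle D\theta D\rangle-2\langle Z\theta Z\rangle+2{\rm Re}\langle DZ-D\theta Z+Z^2\rangle-\kappa\sum_{\rm cut}h^2\\&=-\big\|F[D]+(A-A^\dagger)F\big\|^2+(F,[A,A^\dagger]F)-\kappa\sum_{\rm cut}h^2\ \le\ 0.\end{aligned}$$

Now maximize $\mathcal Q$ over the finite set of fields whose values lie among $0$ and the numbers $\pm h_{xy}$. Choose a maximizer with the largest number of zero bonds. If it has a nonzero bond, reflect through that bond. Both reflected fields are again maximizers, and one of them has more zeros, a contradiction. The maximum is therefore $\mathcal Q(0)=0$, which proves the claim.

Take $h$ to be a gradient, and let $\mathcal L$ be the lattice Laplacian, with eigenvalues $z(1-\gamma_k)$. For every real $v$ with zero sum we obtain

$${\rm Re}\Big\langle\Big(\sum_xv_x\Phi_x\Big)^2\Big\rangle\le\kappa\,(v,\mathcal L^{-1}v).\tag{16}$$

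### C. Return to equal times

Since $\{\psi,\psi^\dagger\}\le1$, the operator $\sum_yK_{xy}\psi_{y\mu}$ has norm at most $\sqrt z$.

Let $H_x$ be the sum of the terms of (5) that contain $x$. It equals $Q_xH_xP_x+{\rm h.c.}$ Each even state of $x$ is mapped into $M$ orthogonal label sectors, each with norm at most $t\sqrt z$. Hence $\|H_x\|\le\sqrt2E$. The same argument bounds a decorating bond by $\sqrt{2M}\,t_0$. It follows that $\|[H,\psi_{x\mu}]\|\le CE'$.

Hölder's inequality for traces bounds a time-ordered expectation by the product of the norms of its factors. For $x\neq y$, scale all four times in $\langle\Phi_x\Phi_y\rangle$ to zero. Their order does not change, and each time derivative inserts one commutator with $H$. Therefore

$$|\langle\Phi_x\Phi_y\rangle-\langle O_xO_y\rangle|\le C\delta E'\quad(x\ne y),\qquad|\langle\Phi_x^2\rangle|\le4 .$$

In (16), let $v$ be $1/z$ times the indicator of the neighbours of a site, minus $1/|\Lambda|$. Then $\sum|v_x|\le2$ and $\sum v_x^2\le1/z$. Averaging over the chosen site gives

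$$\sum_{k\ne0}\gamma_k^2\langle\hat O_k^\dagger\hat O_k\rangle\le\frac{2\Sigma}{(\delta E)^2}+C\Big(\delta E'+\frac1z\Big),\qquad\Sigma=\frac1{|\Lambda|}\sum_{k\neq0}\frac{\gamma_k^2}{1-\gamma_k}.\tag{17}$$

To bound $\Sigma$, we separate three sets of momenta.

- The average of $\gamma_k^2$ is $1/z$, so momenta with $\gamma_k\le\frac12$ contribute at most $2/z$.
- If $\gamma_k>\frac12$, then $\sum_{i>3}\cos k_i>d/2-3$. By Hoeffding's inequality this holds for a fraction at most $Ce^{-d/8}$ of the vectors $(k_4,\dots,k_d)$. Also $(1-\gamma_k)^{-1}\le d/\sum_{i\le3}(1-\cos k_i)$, whose average over $(k_1,k_2,k_3)\ne0$ is at most $Cd$.
- The remaining momenta, with $k_1=k_2=k_3=0$, contribute at most $Cd/L$.

Thus $\Sigma\le C/z+o(1)$. Choosing $\delta=z^{-1/3}/E$ bounds (17) by $Cz^{-1/3}E'/E+o(1)$. The Schwarz inequality and $\sum_k\langle\hat O_k^\dagger\hat O_k\rangle\le1$ now give (14). ∎

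## V. The uniform lattice

We prove Theorem 1 by comparing two energy bounds. They agree to leading order only if the $\eta$ spins are fully ordered. We may assume $\omega$ is small, since otherwise (10) holds trivially for large $C$.

### A. Projected pair states

Give each site an even reference state $|\emptyset\rangle$ and a family of orthonormal odd states $|j\rangle$. Put $f_j^\dagger=|j\rangle\langle\emptyset|$. For weights $w_j>0$, consider the Gutzwiller-projected BCS state

$$\Psi=\exp\Big(\sum_j\sqrt{w_j}\,D_j\Big)|\emptyset\cdots\emptyset\rangle,\qquad D_j=\sum_{x\in\Lambda_A,\,y\in\Lambda_B}K_{xy}f^\dagger_{xj}f^\dagger_{yj}.$$

Let $n_j$ be the probability of finding label $j$ at a given site, and let $\rho=1-\sum_jn_j$.

**Lemma 3.** *In the normalized state $\Psi$,*

$$\sqrt{w_j}\,\langle D_j\rangle=\frac{|\Lambda|n_j}2,\qquad\frac{zw_j\,\rho^2}{1+2zw_j}\le n_j\le zw_j.\tag{18}$$

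*Proof.* The orthogonal components of $\Psi$ are indexed by the disjoint sets $X_j$ of sites carrying each label. Their probabilities are proportional to $\prod_j\det(\sqrt{w_j}K_{X_j})$, where $K_X$ is a principal submatrix. Each $X_j$ meets the two sublattices in equally many sites. The distribution is translation invariant, because translations change $K$ only by a gauge transformation.

The identity in (18) follows from $D_j\Psi=\partial\Psi/\partial\sqrt{w_j}$.

Next, condition on all the sets except $X_j$, and let $G$ be the set of sites they leave free. The conditional normalization is $\det(1+\sqrt{w_j}K_G)$. By Cramer's rule, a site $x\in G$ belongs to $X_j$ with probability

$$1-\big[(1+\sqrt{w_j}K_G)^{-1}\big]_{xx}=\Big[\frac{w_jK_G^{T}K_G}{1+w_jK_G^{T}K_G}\Big]_{xx}.$$

Since $\|K_G\|^2\le2z$, this lies between $w_j\deg_G(x)/(1+2zw_j)$ and $zw_j$. To obtain (18), it remains to show that two adjacent sites are both unlabelled with probability at least $\rho^2$.

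For this we use the half-plane property [14]. The polynomial

$$\prod_j\det\big(1+\sqrt{w_j}\,{\rm diag}(y)K\big)$$

has no zeros when all ${\rm Re}\,y_x>0$. Indeed, ${\rm diag}(y)^{-1}+\sqrt{w_j}K$ then has positive definite hermitian part. Discarding all terms of degree two or more in any variable leaves the generating polynomial of the labelled sites.

This truncation preserves the absence of zeros, one variable at a time. By Hurwitz's theorem, the value $p(0)$ in the chosen variable is nonzero. Factorizing $p$ then gives ${\rm Re}[p'(0)/p(0)]\ge0$, so $p(0)+p'(0)y$ has no zero in the right half-plane.

Every monomial has equal degree on the two sublattices. The generating polynomial is therefore also nonzero when ${\rm Im}\,y>0$ on $\Lambda_A$ and ${\rm Im}\,y<0$ on $\Lambda_B$. By Hurwitz's theorem again, we may set all variables to one except those of two adjacent sites, $y$ on $\Lambda_A$ and $y'$ on $\Lambda_B$.

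The result is $p_{00}+p_{10}y+p_{01}y'+p_{11}yy'$. Its root in $y'$ has imaginary part

$$\frac{(p_{00}p_{11}-p_{10}p_{01})\,{\rm Im}\,y}{|p_{01}+p_{11}y|^2},$$

which must be nonnegative when ${\rm Im}\,y>0$. Hence $p_{00}p_{11}\ge p_{10}p_{01}$, which is the required positive correlation. ∎

### B. Upper bound on the energy

Let $u<1$. Take $|\emptyset\rangle=|0\rangle$ on $\Lambda_A$ and $|\emptyset\rangle=|2\rangle$ on $\Lambda_B$.

The first term of (6) has zero expectation in $\Psi$, because it moves an even state to the wrong sublattice. After relabelling the odd states on $\Lambda_B$ and adjusting their phases, $\frac t2\sum_xB_x$ acts as $-t\sum_jD_j$. With all $w_j=c/(Mz)$, Lemma 3 gives

$$\frac{\langle H\rangle_\Psi}{E|\Lambda|}=u\rho-\frac{1-\rho}{\sqrt c},\qquad\frac{1-\rho}{\rho^2}\ge\frac c{1+2c/M}.$$

Put $c_*=(1-\rho_u)/\rho_u^2$ and $c_1=c_*/(1-2c_*/M)$. We have $\rho=1$ at $c=0$, and $\rho\le\rho_u$ at $c=c_1$. By continuity, some $c\le c_1$ gives $\rho=\rho_u$. For that $c$,

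$$\frac{\langle H\rangle_\Psi}{E|\Lambda|}\le u\rho_u-s\rho_u\sqrt{1-2c_*/M}\le e_u+\frac CM .$$

For $u\ge1$, a configuration with only odd molecules has energy $e_u=0$.

The Gibbs energy exceeds the ground energy by at most $T|\Lambda|\ln(M+2)$. In all cases, therefore,

$$\frac{\langle H\rangle}{E|\Lambda|}\le e_u+C\omega.\tag{19}$$

### C. Lower bound on the energy

By (7), the first term of (6) contributes at most $CE|\Lambda|/\sqrt M$ in absolute value.

For the second term, use $\{c_{\beta'j},c^\dagger_{\beta j}\}=|\beta'\rangle\langle\beta|+\delta_{\beta\beta'}|j\rangle\langle j|$. It gives

$$B_x^\dagger B_x=\sum_{y\sim x}\Big[2M\Big(\frac{P_xP_y}4+\mathbf m_x\cdot\mathbf m_y\Big)+P_xQ_y\Big]-\sum_{j,\alpha,\alpha',\beta,\beta'}\epsilon_{\alpha'\beta'}\epsilon_{\alpha\beta}\,|\alpha'\rangle\langle\alpha|_x\,\Gamma^\dagger_{x\beta j}\Gamma_{x\beta'j}.$$

By the Schwarz inequality, the last sum is bounded by $C\sum_{\beta,j}\Gamma^\dagger_{x\beta j}\Gamma_{x\beta j}$. By (7), its average over $x$ is at most $Cz$. Using (13),

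$$\frac1{Mz|\Lambda|}\sum_xB_x^\dagger B_x\le\frac{\hat\rho^2}2+2\hat{\mathbf m}^2+R+\frac CM,\qquad R=\sum_{k\ne0}|\gamma_k|\Big(\tfrac12\hat P_k^\dagger\hat P_k+2\hat{\mathbf m}_k^\dagger\cdot\hat{\mathbf m}_k\Big).\tag{20}$$

All operators in (20) commute with $\hat\rho$. Lemma 2 gives $\langle R\rangle\le Cz^{-1/6}+o(1)$.

Adding the angular momenta of the two sublattices shows that

$$\mathcal G=\frac{\hat\rho^2}4+\frac1{|\Lambda|}-\hat{\mathbf m}^2\ge0 .$$

This operator measures the deficit from full order.

Let $\xi=\max\{z^{-1/12},M^{-1/2}\}$ and $a=(\hat\rho+\xi+2/|\Lambda|)/s$. Since $Q_xB_x=B_x$, completing a square gives

$$\frac tE(B_x+B_x^\dagger)\ge-aQ_x-\frac{B_x^\dagger a^{-1}B_x}{Mz}.$$

The operator $B_x$ lowers $\hat\rho$ by $2/|\Lambda|$. Hence $B_x^\dagger a^{-1}B_x=s(\hat\rho+\xi)^{-1}B_x^\dagger B_x$.

Sum over $x$, insert (20), and use $\xi\le\hat\rho+\xi\le2$. The result is

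$$\frac{\langle H\rangle}{E|\Lambda|}\ge\Big\langle u\hat\rho-\frac{\hat\rho(1-\hat\rho)}{2s}-\frac{s\hat\rho}2\Big\rangle+\frac s2\langle\mathcal G\rangle-C\Big(\xi+\frac{z^{-1/6}+M^{-1}}\xi+M^{-1/2}\Big)-o(1).$$

For $u\le1$ we have $2us=3s^2-1$, and the first bracket equals $e_u+(\hat\rho-\rho_u)^2/(2s)$. For $u>1$ it is at least this large. Therefore

$$\frac{\langle H\rangle}{E|\Lambda|}\ge e_u+\frac{\langle(\hat\rho-\rho_u)^2\rangle}{2s}+\frac s2\langle\mathcal G\rangle-C\omega-o(1).\tag{21}$$

Comparing (19) with (21) proves the energy estimate in (10). It also bounds $\langle(\hat\rho-\rho_u)^2\rangle$ and $\langle\mathcal G\rangle$ by $C\omega+o(1)$. Thus $\langle\hat{\mathbf m}^2\rangle$ differs from $\rho_u^2/4$ by at most $C\sqrt\omega+o(1)$, and (8) completes the proof of Theorem 1. ∎

## VI. The decorated lattice

Set $t_0=1$; we may assume $g$ is small. Let $H_x^{\rm tr}$ be the hamiltonian of the trimer at $x$, shifted so that its ground doublet has zero energy. Put $\bar\Pi=1-\Pi$. Lemma 1 gives $H_x^{\rm tr}\ge\bar\Pi_x/40$.

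In this section $\alpha,\beta$ label the doublet, and $j,k$ label the odd eigenstates of the trimer, with energies $\Delta_j$. We again write $c_{\alpha j}=|\alpha\rangle\langle j|$.

### A. The exchange between trimers

By parity, $\psi=\bar\Pi\psi\Pi+\Pi\psi\bar\Pi+\bar\Pi\psi\bar\Pi$. Accordingly, write (5) as $V+V^\dagger+V'$, where

$$V=\sum_{\langle xy\rangle}V_{xy},\qquad V_{xy}=tK_{xy}\sum v^{\alpha\beta}_{jk}\,c^\dagger_{x\alpha j}c^\dagger_{y\beta k}$$

excites two trimers out of their doublets.

After anticommuting if necessary, every term of $V'$ has the form $X_x^\dagger Y_y$ with $X=X\bar\Pi$ and $Y=Y\bar\Pi$. Hence (7) gives $\pm V'\le Cg\sum_x\bar\Pi_x$.

Define

$$H_2=-\sum_{\langle xy\rangle}V_{xy}^\dagger(H^{\rm tr}_x+H_y^{\rm tr})^{-1}V_{xy}.$$

To evaluate it, write the resolvent as an integral over $\tau$, and expand

$$\Pi\psi^\dagger_{\mu'}e^{-\tau H^{\rm tr}}\psi_\mu\Pi=p^0_{\mu'\mu}(\tau)\,\Pi+\mathbf p_{\mu'\mu}(\tau)\cdot\mathbf I .$$

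This is the factor on trimer $x$. The factor on trimer $y$ has $\psi$ and $\psi^\dagger$ interchanged.

The antiunitary map of Section IV A, followed by a sign change on the middle molecule, performs this interchange. It preserves $H^{\rm tr}$ and reverses $\mathbf I$. The second factor is therefore $\overline{p^0}\,\Pi-\overline{\mathbf p}\cdot\mathbf I$. Rotation invariance now gives

$$H_2=t^2\sum_{\langle xy\rangle}\big(-J_0\Pi_x\Pi_y+J\,\mathbf I_x\cdot\mathbf I_y\big),\qquad J_0=\int_0^\infty\!\sum_{\mu,\mu'}|p^0|^2d\tau,\qquad J=\frac13\int_0^\infty\!\sum_{\mu,\mu'}|\mathbf p|^2d\tau.$$

By (3) and $\lambda>0$, the vectors $\mathbf p(0)$ do not all vanish. Hence $J>0$.

### B. Energy bounds

Write $V=\sum_{x,j}B_{xj}$, with

$$B_{xj}=t\sum_{y,k,\alpha,\beta}K_{xy}\frac{\Delta_j}{\Delta_j+\Delta_k}v^{\alpha\beta}_{jk}\,c^\dagger_{x\alpha j}c^\dagger_{y\beta k}.$$

For $0<b<1$,

$$B_{xj}+B_{xj}^\dagger\ge-b\Delta_j|j\rangle\langle j|_x-\frac{B_{xj}^\dagger B_{xj}}{b\Delta_j}.$$

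In $\sum_{x,j}B_{xj}^\dagger B_{xj}/\Delta_j$, the terms containing the same neighbour twice add up to $-H_2$. The terms with two distinct neighbours are bounded by $Cg^2\sum_x\bar\Pi_x$, by anticommutation and (7), as in (20).

Take $b=1-C_1g$ with $C_1$ large. Since $\|H_2\|\le Cg^2|\Lambda|$, we obtain

$$H\ge H_2+g\sum_x\bar\Pi_x-Cg^3|\Lambda|.\tag{22}$$

For the upper bound, choose opposite doublet states $\alpha,\beta$ as the reference states on the two sublattices. Let $|v\rangle=\sum_{j,k}v^{\alpha\beta}_{jk}|jk\rangle$ and

$$|\phi\rangle=(H_x^{\rm tr}+H_y^{\rm tr})^{-1}|v\rangle .$$

Use the Schmidt vectors of $\phi$ as the odd states in Lemma 3. Take $w_l=t^2\phi_l^2$, where $\phi_l$ are the Schmidt coefficients, and choose signs so that $\Psi$ creates the pairs $-tK_{xy}\phi$. Then (18) gives $n_l=zt^2\phi_l^2\,(1+O(g^2))$.

Each label occurs equally often on the two sublattices, so only terms diagonal in the labels have nonzero expectation. Per bond, and up to $O(t^2g^2)$, the expectations of $\sum_xH_x^{\rm tr}$ and of $V$ are

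$$t^2\langle\phi|H_x^{\rm tr}+H_y^{\rm tr}|\phi\rangle=t^2\langle\phi|v\rangle\qquad\text{and}\qquad-t^2\langle\phi|v\rangle .$$

Moreover $\langle\phi|v\rangle=J_0+J/4$, and $V'$ contributes $O(g^3)$ per site. Including the thermal energy for $T\le g^3$,

$$\langle H\rangle\le-\tfrac12zt^2|\Lambda|\,(J_0+J/4)+Cg^3|\Lambda|.\tag{23}$$

Since $zt^2=g^2/M$, equations (22) and (23) show that, averaged over sites and bonds,

$$\langle\bar\Pi_x\rangle\le Cg,\qquad-\langle\mathbf I_x\cdot\mathbf I_y\rangle\ge\tfrac14-Cg .$$

Insert $1=\Pi_x\Pi_y+(1-\Pi_x\Pi_y)$ on both sides of $\mathbf m_x\cdot\mathbf m_y$. The Schwarz inequality and Lemma 1 show that its bond average is at least $\lambda^2/4-C\sqrt g$.

Finally, (13) and Lemma 2, with $E'/E\le C/g$, convert this into a lower bound on $\langle\hat{\mathbf m}^2\rangle$. By (8), that bound is (11). ∎

## VII. Discussion

The origin of the order can be read from (20). Two even molecules can turn into two odd ones through all $2N$ labels coherently, but only if their $\eta$ spins form a singlet. The singlet probability is $1/4$ for uncorrelated spins and $1/2$ for staggered ones. At fixed $\rho$, ordering therefore increases the leading kinetic energy gain by a factor $\sqrt2$. Staggered $\eta$ order in the transverse plane is uniform $s$-wave superconductivity. For $N=1$ and $U=0$ the electrons are free, and there is no such order.

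The use of a large symplectic group to favour singlets goes back to Read and Sachdev [15]. Here only the odd states acquire the large degeneracy, while the charge degree of freedom remains a spin $\frac12$.

The criterion of Ref. [2] was that the pair structure factor exceed the spin structure factor. Theorem 1 implies this. Summed over an orthonormal basis of all label operators, the squared order parameters at any wave vector total at most $1+M/|\Lambda|$, because the two-site sum is a permutation. The symplectic symmetry shares this weight equally among $M(M+1)/2$ generators. Spin has squared norm $M/4$, so its squared order parameter is $O(1/N)$. Pairing thus dominates for every $u<1$ once $\omega$ is small enough.

The results have the following limitations.

- The thresholds $N_0$ and $z_0$ are very large and have not been optimized. The theorems make no quantitative prediction for the fullerides.
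- Flux $\pi$ and half filling are needed for reflection positivity. At half filling, the $\eta$ symmetry makes superconductivity degenerate with a charge-density wave.
- For $U\ge U_c$ we show that $\mathcal S$ tends to zero as $\omega\to0$. We do not show that it vanishes at finite $N$ and $z$.
- The uniform lattice with $N=2$ and $U\ge0$ remains open, including the chain of Ref. [2].

## VIII. Conclusions

The pairing proposed in Ref. [2] leads to true superconducting long-range order in lattices of Berry phase molecules whose only interaction term is repulsive. On highly coordinated $\pi$-flux lattices with large orbital degeneracy, the half-filled model is asymptotically solvable. Its order parameter is $\rho_u^2/6$, and its critical repulsion is $\sqrt N$ times the bandwidth. For the original twofold degeneracy, the same mechanism binds pairs on trimers, and these pairs condense on a decorated lattice.
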